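# The exact order of convergence of the Chebotarev invariants of $S_n$ and $A_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski and Zywina proved that the expected number of random elements needed to generate $S_n$ invariably is bounded. We show that for large $n$ it lies below its limit by a quantity of exact order $n^{-\delta_3}(\log n)^{-3/2}$, where $\delta_3=0.002217\ldots$ is explicit. The same holds for all moments and for $A_n$. The main step is to determine, up to constant factors, the probability that two or three random permutations generate invariably.

## 1. Introduction

Elements of a finite group $G$ generate it *invariably* if they still generate it after each is replaced by an arbitrary conjugate. Let $\tau_G$ be the number of independent uniform elements one must draw until they generate $G$ invariably. Put
$$c(G)=\mathbb E\,\tau_G,\qquad p_r(G)=\mathbb P(\tau_G\le r).$$
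The number $c(G)$ is the Chebotarev invariant of $G$.

Let $\mathcal M$ be the random multiset containing each integer $a\ge1$ with independent Poisson$(1/a)$ multiplicity. Let $b_r$ be the probability that $r$ independent copies of $\mathcal M$ have no positive subset sum in common.

### Previous results

- Kowalski and Zywina [KZ, Theorems 1.1 and 6.1], using work of Łuczak and Pyber, proved that every moment of $\tau_{S_n}$ and $\tau_{A_n}$ is bounded in $n$. They asked whether $c(S_n)$ and $c(A_n)$ converge.
- Pemantle, Peres and Rivin [PPR] proved that $p_4(S_n)$ is bounded away from zero; see also [EFG2].
- Eberhard, Ford and Green [EFG2] proved that $p_3(S_n)\to0$.
- Burnette [B, Theorem A] treats general Ewens measures. In the uniform case his theorem gives $p_r(S_n)\to(1-2^{-r})b_r$ for $r\ge4$, and $p_r(S_n)\to0$ for $r\le3$. Together with [KZ], this implies that $c(S_n)$ converges. He also finds the order $(\log n)^{-1/2}$ for two samples at the critical Ewens parameter $1/(2\log2)$.

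To my knowledge, no power-saving bound had been proved for $p_3(S_n)$, or for the distance from $c(S_n)$ to its limit.

### New results

For $r\in\{2,3\}$ put
$$\lambda_r=\frac{r-1}{r\log 2},\qquad \delta_r=r(1-\lambda_r+\lambda_r\log\lambda_r).$$
Thus
$$\delta_2=1-\frac{1+\log\log2}{\log2}=0.08607\ldots,\qquad \delta_3=0.002217\ldots.$$
Throughout, $G_n$ is either the family $S_n$ or the family $A_n$, and $n$ is sufficiently large.

**Theorem 1.** For $r=2$ and $r=3$,
$$p_r(G_n)\asymp n^{-\delta_r}(\log n)^{-3/2}.$$

For $r\ge4$, put $p_r^\infty=(1-2^{-r})b_r$ if $G_n=S_n$, and $p_r^\infty=b_r$ if $G_n=A_n$. Put $p_r^\infty=0$ for $r\le3$, and
$$m_j=\sum_{r\ge0}\big((r+1)^j-r^j\big)(1-p_r^\infty).$$

**Theorem 2.** For each integer $j\ge1$, the number $m_j$ is finite and
$$\mathbb E\,\tau_{G_n}^{\,j}=m_j-(4^j-3^j)\,p_3(G_n)+O_j(n^{-1/201}).$$
Since $\delta_3<1/201$, it follows that $c(G_n)<m_1$ for all large $n$, and
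$$m_1-c(G_n)\asymp n^{-\delta_3}(\log n)^{-3/2}.$$

The main difficulty is the upper bound for $r=3$, proved in Section 5. The use of a random walk staying below a barrier goes back to Ford [F]. Bounding the number of subset sums by a collision probability follows Maier and Tenenbaum [MT] and [EFG2]. The upper bound for $r=2$ is a short deduction from [EFG1], by an exchange argument that also appears in [B, §3].

## 2. Preliminaries

### Quoted results

**(Q1)** [EFG1] The proportion of elements of $S_{2n}$ with an invariant $n$-set is $\ll n^{-\delta_2}(\log n)^{-3/2}$.

**(Q2)** [EFK, Theorem 1.1] The proportion of elements of $S_n$ lying in a transitive subgroup other than $S_n$ or $A_n$ is $\ll n^{-\delta_2}$.

**(Q3)** [KZ, Theorem 6.1] There is $c>0$ such that $1-p_r(G_n)\ll e^{-cr}$, uniformly in $r$ and $n$.

**(Q4)** [AT] For a uniform element of $S_n$, the numbers of cycles of lengths $1,\dots,k$ are within total variation distance $O(k/n)$ of independent Poisson variables with means $1,1/2,\dots,1/k$.

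**(Q5)** [AS, Lemmas A.1 and A.3] Let $W_j$ be a random walk from $0$ whose steps have mean zero and finite positive variance, and let $M_T=\max_{0\le j\le T}W_j$. For $a,b\ge0$,
$$\mathbb P(M_T\le a,\ W_T\ge a-b)\ll(1+a)(1+b)^2(1+T)^{-3/2}.$$
For some constant $C$ and all large even $T$,
$$\mathbb P(M_T\le0,\ W_T\ge-C)\gg T^{-3/2}.$$

**(Q6)** Harris's inequality [LP, Chapter 20]: two square-integrable decreasing functions of a Poisson process have nonnegative covariance.

**(Q7)** [ABT, Chapter 4] The sum of the points of a Poisson process of intensity $dx/x$ on $(0,1]$ has a density, equal to $e^{-\gamma}$ on $(0,1]$. Here $\gamma$ is Euler's constant.

### Reduction to subset sums

Write $H_n=\sum_{a\le n}1/a$, and let $\mathcal M_n$ be the restriction of $\mathcal M$ to $[1,n]$.

**Lemma 3.** Delete the cycle containing $1$ from a uniform element of $S_n$. The remaining cycle lengths are distributed as $\mathcal M_n$ conditioned to have sum less than $n$. The conditioning event has probability $ne^{-H_n}\ge1/e$.

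*Proof.* The deleted length is uniform on $\{1,\dots,n\}$. By Cauchy's formula, a multiset with multiplicities $c_a$ and sum less than $n$ therefore occurs with probability $n^{-1}\prod_a(a^{c_a}c_a!)^{-1}$. Its probability under the law of $\mathcal M_n$ is $e^{-H_n}\prod_a(a^{c_a}c_a!)^{-1}$. ∎

Let $\mathcal N_r$ be the event that there is no $\ell\in[1,n-1]$ for which each of $r$ random permutations has an invariant $\ell$-set. For $G_n=A_n$, put $\mathcal N_r^*=\mathcal N_r$. For $G_n=S_n$, let $\mathcal N_r^*$ also require that some permutation is odd.

Since $G_n$ is transitive on $\ell$-sets, $\mathcal N_r^*$ is necessary for invariable generation. If it holds and invariable generation fails, then each of the permutations lies in a transitive subgroup other than $S_n$ or $A_n$. Applying (Q2) to the first two permutations gives, uniformly for $r\ge2$,
$$p_r(G_n)=\mathbb P_{G_n}(\mathcal N_r^*)+O(n^{-2\delta_2}).\tag{1}$$

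For $r\in\{2,3\}$, let $v_1,\dots,v_{r-1}$ be the standard basis of $\mathbb Z^{r-1}$, and let $v_r=-(v_1+\dots+v_{r-1})$. A *part* $(a,i)$ has size $a$, colour $i$ and vector $av_i$. Repeated parts are treated as distinct objects. A collection of parts is *free* if no nonempty subcollection has vector sum zero.

Thus $r$ multisets of positive integers have no common positive subset sum exactly when their coloured union is free.

### A random walk

Fix $r\in\{2,3\}$, and let $N_t$ be a Poisson counting process of rate $r$. Put
$$W_t=N_t\log2-(r-1)t,\qquad M_T=\max_{j=0,1,\dots,T}W_j,\qquad \Psi(T)=e^{-\delta_rT}(1+T)^{-3/2}.$$
Let $\theta_r=\log_2(1/\lambda_r)$, so that $\theta_2=0.471\ldots$ and $\theta_3=0.0561\ldots$.

**Lemma 4.**

(a) $\mathbb P(M_T\le0)\gg\Psi(T)$ for large even $T$.

(b) $\mathbb E\big[1_{M_T\le0}\sum_{j=0}^Te^{W_j}\big]\ll\Psi(T)$.

(c) $\mathbb E\,e^{-\theta M_T}\ll_\theta\Psi(T)$ for each $\theta>\theta_r$.

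*Proof.* At rate $r\lambda_r$ the walk has mean zero. Up to time $T$, the density of the original law with respect to this one is $e^{\theta_rW_T-\delta_rT}$. Hence (Q5) gives (a). Summing (Q5) over unit ranges of $a-W_T$ also gives
$$\mathbb P(M_T\le a)\ll(1+a)e^{\theta_ra}\Psi(T)\qquad(a\ge0).$$
This implies (c).

For (b), apply the Markov property at time $j$ and the last display with $a=-W_j$. Since $\theta_r<1$, the $j$-th term is
$$\ll\mathbb P(M_j\le0)\Psi(T-j)\ll\Psi(j)\Psi(T-j).$$
These terms sum to $O(\Psi(T))$. ∎

## 3. The lower bounds

**Proposition 5.** Let $r\in\{2,3\}$ and prescribe $r$ signs. With probability $\gg\Psi(\log n)$, $r$ uniform elements of $S_n$ have these signs and satisfy $\mathcal N_r$.

*Proof.* We show that, with probability $\gg\Psi(\log n)$, the coloured union of $r$ copies of $\mathcal M_n$ has the following properties:

1. the number of parts of each colour has a prescribed parity;
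2. the total size is less than $n/2$;
3. it is free.

This suffices by Lemma 3. Indeed, property 1 fixes the signs, and property 2 ensures that no invariant set of size at most $n/2$ uses a deleted cycle.

Realise the union as a rate $r$ Poisson process on $(0,H_n]$ with independent uniform colours. A point in $(H_{a-1},H_a]$ is a part of size $a$.

Let $L$ be a large fixed integer, and let $T$ be the largest even integer at most $\log n-2L$. For $1\le j\le T+1$, call $(L+j-1,L+j]$ *block $j$*. Let $N_j$ count the points in the first $j$ blocks. Let $\mathcal B$ be the event that there are no points outside the blocks, that $M_T\le0$, and that the last block has at most $r$ points. Lemma 4(a) gives
$$\mathbb P(\mathcal B)\gg_L\Psi(\log n).$$
We now condition on $\mathcal B$. The implied constants below do not depend on $L$.

Property 1 has probability at least $e^{-r}$. Whatever happens earlier, it can be arranged by placing zero or one point of each colour in the last block.

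The event $\mathcal B$ is decreasing. By (Q6), the conditional mean of the total size in the blocks is at most its unconditional mean, which is $O(e^{L+T})=O(e^{-L}n)$. So property 2 fails with probability $O(e^{-L})$.

For property 3, condition further on all the $N_j$. The parts are then independent, and a part in block $j$ takes any given size with probability $O(e^{-L-j})$.

If $r=2$, classify zero-sum subcollections by the last block they meet. Their expected number is
$$\ll\sum_j2^{N_j}e^{-L-j}=e^{-L}\sum_je^{W_j}.$$

If $r=3$, a nonempty zero-sum subcollection $S$ uses all the colours. Let $j$ be the last block meeting $S$, and choose a part of $S$ in that block. Let $i\le j$ be the last block in which $S$ has a part of a different colour. The zero-sum equation determines the sizes of these two parts from the others. All parts of $S$ after block $i$ have the same colour, so the mean number of candidates for $S$ is at most $3\cdot2^{N_i}(4/3)^{N_j-N_i}$.

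With $\alpha=\log_2(4/3)<1/2$, the expected number of zero-sum subcollections is therefore
$$\begin{aligned}
&\ll e^{-2L}\sum_{i\le j}2^{N_i}(4/3)^{N_j-N_i}e^{-i-j}\\
&=e^{-2L}\sum_{i\le j}e^{(1-\alpha)W_i+\alpha W_j}\,e^{-(1-2\alpha)(j-i)}\ll e^{-2L}\sum_je^{W_j}.
\end{aligned}$$

In both cases $W_{T+1}\le W_T+O(1)$, so Lemma 4(a) and (b) show that property 3 fails with probability $O(e^{-L})$. For large $L$, all three properties hold with conditional probability at least $e^{-r}/2$. ∎

Together with (1), this proves the lower bounds in Theorem 1. For the upper bounds it suffices to bound $\mathbb P_{S_n}(\mathcal N_r)$, because $\mathbb P_{A_n}(\mathcal N_r)\le2^r\,\mathbb P_{S_n}(\mathcal N_r)$.

## 4. The upper bound for two permutations

Count pairs $(\pi,B)$ such that $\pi\in S_{2n}$, the set $B$ is an invariant $n$-set, and the restrictions of $\pi$ to $B$ and $B^c$ satisfy $\mathcal N_2$. There are
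$$\binom{2n}n n!^2\,\mathbb P_{S_n}(\mathcal N_2)=(2n)!\,\mathbb P_{S_n}(\mathcal N_2)$$
such pairs.

Given such a pair, let $B'$ be any invariant $n$-set of $\pi$. Then $B\setminus B'\subset B$ and $B'\setminus B\subset B^c$ are invariant and have equal size. Hence $B'$ is $B$ or $B^c$. Each $\pi$ is thus counted at most twice, and (Q1) gives
$$\mathbb P_{S_n}(\mathcal N_2)\ll n^{-\delta_2}(\log n)^{-3/2}.$$

## 5. The upper bound for three permutations

In this section $r=3$ and
$$\theta=0.057,\qquad\text{so that}\qquad \theta>\theta_3\quad\text{and}\quad 2^\theta<\tfrac{25}{24}.$$
We must track numerical constants, because Lemma 4(c) requires $\theta>\theta_3$.

### 5.1 Revealing the parts

Let $k_0$ be a large absolute constant, fixed in Step 5 below. Put $k=k(t)=k_0e^t$ and $T=\lfloor\log(n/k_0)\rfloor$.

Parts arrive at the jump times of the rate $3$ process $N_t$ on $[0,T]$. A part arriving at time $t$ gets a uniform colour and size $\lfloor k(t)U\rfloor$, with $U$ uniform on $[0,1]$. All these choices are independent. Let $\mathcal P_t$ be the collection of parts that have arrived by time $t$, and let $\chi_t$ be the indicator that $\mathcal P_t$ is free. A part of size $0$ destroys freeness.

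Before rounding, the sizes of a given colour in $\mathcal P_t$ form a Poisson process of intensity
$$\Big(\frac1{\max(x,k_0)}-\frac1k\Big)dx\qquad(0<x<k).\tag{2}$$
So the multiplicities of the parts $(a,i)$ in $\mathcal P_T$ are independent Poisson variables. Their means are at most $1/a$ for $1\le a\le n$, at most $1$ for $a=0$, and zero for $a>n$. Hence the union of three copies of $\mathcal M_n$ is free with probability at most $e^3\,\mathbb E\chi_T$. By Lemma 3,
$$\mathbb P_{S_n}(\mathcal N_3)\le e^6\,\mathbb E\chi_T.\tag{3}$$

Define
$$Z_t=1+\sum_{\text{arrival times }s\le t}e^{W_{s-}},\qquad \rho_t=e^{W_t}/Z_t.$$
We have $\rho_0=1$, and $\dot\rho=-2\rho$ between arrivals. An arrival multiplies $Z$ by $1+\rho$ and replaces $\rho$ by
$$\rho^+=\frac{2\rho}{1+\rho}.$$
It follows that $0<\rho\le1$, and so $Z_T\ge e^{M_T}$. By (3) and Lemma 4(c), the next proposition completes the proof of Theorem 1.

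**Proposition 6.** $\mathbb E\chi_T\ll\mathbb E Z_T^{-\theta}$.

### 5.2 A balance inequality

We usually suppress the subscript $t$. Put
$$u=\frac\rho{1+\rho},\qquad q=(1+\rho)^{-\theta},\qquad \varepsilon=\frac{1-q}\theta.$$
We need four elementary bounds:
$$u(1+0.4u)\le\varepsilon,\qquad \varepsilon\le\log2,\qquad q(1+\rho)\ge1+\tfrac89\rho,\qquad q\rho-u\ge(1-\theta)\varepsilon^2.\tag{4}$$
The first follows from the binomial series for $q=(1-u)^\theta$. The third follows from concavity of $(1+\rho)^{1-\theta}$ on $[0,1]$. For the other two, put $\ell=\log(1+\rho)$. Then $\varepsilon=\int_0^\ell e^{-\theta x}dx\le\log2$, and Cauchy–Schwarz gives
$$q\rho-u=(1-\theta)\int_0^\ell e^{-x}dx\int_0^\ell e^{(1-\theta)x}dx\ge(1-\theta)\varepsilon^2.$$

Define the weight
$$\omega(t,x)=\mathbb E\big(1+x(Z_{T-t}-1)\big)^{-\theta}\qquad(0<x\le1).$$
Then $\omega(t,\rho_t)$ is the conditional mean of $(Z_t/Z_T)^\theta$ given the past. The function $\omega$ is decreasing in $x$, and
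$$\omega(T,x)=1,\qquad \omega_0:=\omega(0,1)=\mathbb EZ_T^{-\theta},\qquad \omega(t,\rho)\le\tfrac{25}{24}\,\omega(t,\rho^+).\tag{5}$$
The last inequality holds because $\rho^+\le2\rho$.

Suppose $X_t$ is determined by $t$ and the arrivals up to time $t$. Let $X_t^+$ be its value after an extra arrival at time $t$, averaged over the size and colour of that arrival. Put
$$I[X]=3\,\mathbb E\int_0^T\omega(t,\rho_t^+)X_t\,dt.$$

**Lemma 7.** Let $X\ge0$ be bounded. Suppose that between arrivals $X$ is piecewise $C^1$, has only downward jumps, and satisfies $\dot X\le D$ for a process $D\ge0$. Then
$$0\le\mathbb EX_T\le\omega_0X_0+I\big[X^+-qX+\tfrac{25}{72}D\big].$$

*Proof.* Conditioning on the first arrival after $t$ shows that, between arrivals,
$$\frac d{dt}\omega(t,\rho_t)=3\omega(t,\rho)-3q\,\omega(t,\rho^+).$$
Arrivals occur at rate $3$ and change $\omega X$ on average by $\omega(t,\rho^+)X^+-\omega(t,\rho)X$. So the mean rate of change of $\omega X$ is at most
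$$3\omega(t,\rho^+)(X^+-qX)+\omega(t,\rho)D.$$
Integrate over $[0,T]$ and use (5). ∎

### 5.3 Collision probabilities

Let $\Sigma\subset\mathbb Z^2$ be the set of vector sums of subcollections of $\mathcal P_t$, including the empty one. Given $\mathcal P_t$, let $\nu$ be the law of the difference between the sums of two independent uniform subcollections. It is symmetric about $0$. Put
$$y=4k^2\nu(0),\qquad z=\frac{2k}3\sum_{i=1}^3\nu(\mathbb Zv_i).$$
By Cauchy–Schwarz,
$$|\Sigma|\ge1/\nu(0)=4k^2/y.\tag{6}$$

An arrival $(a,j)$ convolves $\nu$ with the measure giving masses $\frac14,\frac12,\frac14$ to $-av_j,0,av_j$. It leaves $\nu(\mathbb Zv_j)$ unchanged and makes the replacements
$$\nu(0)\mapsto\tfrac12\nu(0)+\tfrac12\nu(av_j),\qquad \nu(\mathbb Zv_i)\mapsto\tfrac12\nu(\mathbb Zv_i)+\tfrac12\nu(av_j+\mathbb Zv_i)\quad(i\ne j).$$
Freeness forces $a\ge1$, and each size has probability at most $1/k$. By symmetry,
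$$\sum_{a\ge1}\nu(av_j)\le\tfrac12\nu(\mathbb Zv_j),\qquad \sum_{a\ge1}\nu(av_j+\mathbb Zv_i)\le\tfrac12\quad(i\neq j).$$
Averaging over the arrival gives
$$(\chi y)^+\le\chi\,\frac{y+z}2,\qquad(\chi z)^+\le\chi\,\frac{2z+1}3.\tag{7}$$
Between arrivals, both $\rho y$ and $\sqrt\rho\,z$ are constant. Their initial values are the absolute constants $4k_0^2$ and $2k_0$.

### 5.4 Proof of Proposition 6

Define the finite quantities
$$\mathcal E=I[\chi\varepsilon],\qquad\mathcal K=I[\chi-\chi^+].$$

**Step 1: reduction to a bound for $\mathcal E$.** Lemma 7 with $X=\chi$ gives
$$\mathbb E\chi_T+\mathcal K\le\theta\mathcal E+\omega_0.\tag{8}$$
Since $\mathcal K\ge0$, it suffices to prove $\mathcal E\ll\omega_0$.

**Step 2: a bound for $z$.** Let $\mathcal T_t$ be the $\sigma$-field generated by the arrival times up to $t$, without the sizes and colours. Put
$$\bar\chi=\mathbb E[\chi\mid\mathcal T_t],\qquad s=\sqrt\rho\ \mathbb E[\chi z\mid\mathcal T_t].$$
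Let $\psi(x)=x^2$ for $0\le x\le\sqrt3$, and $\psi(x)=2\sqrt3\,x-3$ for $x\ge\sqrt3$. We apply Lemma 7 to
$$X=\max_{0\le\beta\le\sqrt3}(2\beta s-\beta^2\bar\chi)=\bar\chi\,\psi(s/\bar\chi),$$
which is constant between arrivals. (If $\bar\chi=0$, then $X$, $X^+$ and $s$ vanish.) The maximum formula and (7) give
$$X^+\le\bar\chi\,\psi(s^+/\bar\chi)+3(\bar\chi-\bar\chi^+),\qquad s^+\le\sqrt{\frac2{1+\rho}}\cdot\frac{2s+\sqrt\rho\,\bar\chi}3.$$
Therefore
$$\mathbb E[\chi uz\mid\mathcal T_t]+X^+-qX\le\bar\chi\,g(s/\bar\chi)+3(\bar\chi-\bar\chi^+),$$
where
$$g(x)=\frac{\sqrt\rho\,x}{1+\rho}+\psi\Big(\sqrt{\frac2{1+\rho}}\cdot\frac{2x+\sqrt\rho}3\Big)-q\psi(x).$$

We claim that for all $x\ge0$,
$$g(x)\le u\Gamma,\qquad\text{where}\quad\Gamma=\frac29+\frac{289}{36(1+8\rho)}.$$
For $x\le\sqrt3$, write $x=\sqrt\rho\,w$. Using $\psi(x')\le x'^2$ for all $x'\ge0$, and (4), we get
$$g(x)\le u\Big(w+\tfrac29(2w+1)^2-(1+\tfrac89\rho)w^2\Big)=\frac u9\big(2+17w-(1+8\rho)w^2\big)\le u\Gamma.$$
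For $x\ge\sqrt3$, using $\psi'\le2\sqrt3$ and (4), we get
$$(1+\rho)g'(x)\le\sqrt\rho-2\sqrt3\Big(1+\tfrac89\rho-\tfrac{2\sqrt2}3\sqrt{1+\rho}\Big).$$
Since $\sqrt{1+\rho}\le1+\rho/2$, the bracket is at least $0.057+0.41\rho\ge0.3\sqrt\rho$. Thus $g'(x)\le0$, which proves the claim.

The weight in $I$ is $\mathcal T_t$-measurable, so Lemma 7 yields
$$I[\chi uz]\le I[\chi u\Gamma]+3\mathcal K+O(\omega_0).\tag{9}$$

Next apply Lemma 7 to $X=6\chi(1-\rho)/(1+\rho)$. Here $X_0=0$ and
$$X^+-X\le-12\chi u\,\frac{1-\rho}{1+3\rho},\qquad\dot X=\frac{24\chi u}{1+\rho},\qquad(1-q)X\le6\theta\chi\varepsilon.$$
We obtain $I[\chi u\Gamma]\le I[\chi u\Gamma_1]+6\theta\mathcal E$, where
$$\begin{aligned}
\Gamma_1&=\Gamma+\frac{25}{3(1+\rho)}-\frac{12(1-\rho)}{1+3\rho}\\
&=\frac{55}{12}+\rho\Big(\frac{48}{1+3\rho}-\frac{578}{9(1+8\rho)}-\frac{25}{3(1+\rho)}\Big).
\end{aligned}$$
Now
$$\frac{48}{1+3\rho}\le\frac{64}{1+8\rho}+\frac{10}{1+\rho},$$
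because clearing denominators gives $26-66\rho+48\rho^2\ge0$, and this quadratic has negative discriminant. Hence
$$\Gamma_1\le\tfrac{55}{12}+\tfrac53u\le\tfrac{55}{12}(1+0.4u).$$
By (4), $u\Gamma_1\le\frac{55}{12}\varepsilon$. Combining this with (8) and (9) gives
$$I[\chi uz]\le\big(\tfrac{55}{12}+9\theta\big)\mathcal E+O(\omega_0).\tag{10}$$

**Step 3: a bound for $y$.** Take $X=\chi\rho y$. By (7), $X^+\le\chi u(y+z)$. Lemma 7 gives
$$I[\chi(q\rho-u)y]\le I[\chi uz]+O(\omega_0).$$
Since $(55/12+9\theta)/(1-\theta)<5.41$, (4) and (10) imply
$$I[\chi\varepsilon^2y]\le5.41\,\mathcal E+O(\omega_0).\tag{11}$$

**Step 4: many subset sums make a zero sum likely.** Let
$$V=\{(a,i):a\in\mathbb Z,\ 0\le a\le k-1,\ 1\le i\le3\},$$
$$F=\{(a,i)\in V:-av_i\in\Sigma\},\qquad f=|F|/k.$$
An arrival equals each element of $V$ with probability exactly $1/(3k)$, and an arrival in $F$ destroys freeness. So $\chi-\chi^+\ge\chi f/3$, and (8) gives
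$$I[\chi f]\le3\theta\mathcal E+3\omega_0.\tag{12}$$

Call a subcollection *small* if its total size in each colour is at most $k-1$. Let $\Sigma^*$ be the set of sums of small subcollections, and put $\eta=|\Sigma^*|/k^2$.

Form a graph on $V$ by joining $(a,i)$ to $(a',j)$ when $i\ne j$ and $-av_i-a'v_j\in\Sigma$. All degrees are at most $2k$. Each element of $\Sigma^*$ gives a different edge. Indeed, if the colour totals are $x_1,x_2,x_3$, with $x_1$ largest say, then
$$x_1v_1+x_2v_2+x_3v_3=-(x_1-x_2)v_2-(x_1-x_3)v_3.$$
So there are at least $k^2\eta$ edges, and at most $2k^2f$ of them meet $F$. Writing $d(\xi)$ for degrees in the subgraph induced on $V\setminus F$, we get
$$\sum_{\xi\in V\setminus F}d(\xi)\ge2k^2(\eta-2f).$$
If $\xi\in V\setminus F$ arrives, all its neighbours belong to the new $F$. Thus $f$ increases by at least $d(\xi)/k\in[0,2]$.

Put
$$Y=\chi\,e^{-6f/25}.$$
No arrival increases $Y$. By convexity and $e^{-0.48}<5/8$, we have $e^{-6x/25}\le1-3x/16$ on $[0,2]$. Consequently
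$$Y^+\le Y\Big(1-\frac f3-\frac{\eta-2f}8\Big)=Y\Big(1-\frac f{12}-\frac\eta8\Big).$$
Between arrivals $|F|$ can only increase, so Lemma 7 applies to $Y$ with $D=\frac6{25}fY$. The terms in $f$ cancel, because $\frac{25}{72}\cdot\frac6{25}=\frac1{12}$. Since $Y\le\chi$, we conclude that
$$I[Y\eta]\le8\theta\mathcal E+8\omega_0.\tag{13}$$

**Step 5: on average, two thirds of the sums come from small subcollections.** Fix $t$, and regard each part as marked by its arrival time. The map $\rho\mapsto\rho^+$ is increasing and satisfies $\rho^+\ge\rho$, so inserting an arrival can only increase $\rho_t$. Hence
$$\Phi=\omega(t,\rho_t^+)Y_t$$
is a decreasing function of $\mathcal P_t$. We claim that
$$\mathbb E\big[\Phi\,|\Sigma^*|\big]\ge\tfrac23\,\mathbb E\big[\Phi\,|\Sigma|\big].\tag{14}$$

For disjoint collections $S,S'$, let $m(S,S')\ge1$ count the pairs $S_1\subset S$, $S_2\subset S'$ with equal vector sums. This is increasing in $S$ and $S'$. It also counts the subcollections of $S\cup S'$ with the same sum as $S$. Therefore
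$$|\Sigma|=\sum_{S\subset\mathcal P_t}\frac1{m(S,\mathcal P_t\setminus S)},\qquad|\Sigma^*|\ge\sum_{S\subset\mathcal P_t}\frac{1_{S\text{ small}}}{m(S,\mathcal P_t\setminus S)}.$$
For $h\ge0$, expanding the Poisson probabilities gives
$$\mathbb E\sum_{S\subset\mathcal P_t}h(S,\mathcal P_t\setminus S)=e^{3t}\,\mathbb E\,h(\mathcal S,\mathcal S'),$$
where $\mathcal S,\mathcal S'$ are independent copies of $\mathcal P_t$. Both $\Phi(\mathcal S\cup\mathcal S')/m(\mathcal S,\mathcal S')$ and $1_{\mathcal S\text{ small}}$ are decreasing. By (Q6), inequality (14) will follow once we show $\mathbb P(\mathcal S\text{ small})\ge2/3$.

Let $R$ be the sum of the points of a Poisson process of intensity $(1/x-1)\,dx$ on $(0,1]$. By (2),
$$\mathbb P(\mathcal S\text{ small})\ge\mathbb P(R\le1-1/k_0)^3.$$
Let $\mu$ be Lebesgue measure on $[0,1]$. Convolving the law of $R$ with $e^{-1}\sum_j\mu^{*j}/j!$ gives the law in (Q7). The convolution inverse of this measure is $e\sum_j(-\mu)^{*j}/j!$. So $R$ has a density, and
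$$\mathbb P(R<1)=e^{1-\gamma}\sum_{j\ge0}\frac{(-1)^j}{j!\,(j+1)!}>1.526\cdot\frac{83}{144}>\frac78.$$
Since $(7/8)^3>2/3$, we can fix $k_0$ so that (14) holds for every $t$.

By (6) and (14), $I[Y\eta]\ge\frac83I[Y/y]$. So (13) gives
$$I[Y/y]\le3\theta\mathcal E+3\omega_0=0.171\,\mathcal E+3\omega_0.\tag{15}$$

**Step 6: conclusion.** We have $\sqrt Y\ge\chi(1-0.12f)$ and $\varepsilon<0.7$. By (12),
$$I[\varepsilon\sqrt Y]\ge(1-0.12\cdot0.7\cdot0.171)\,\mathcal E-O(\omega_0)\ge0.98\,\mathcal E-O(\omega_0).$$
On the other hand, the inequality of arithmetic and geometric means gives
$$2\varepsilon\sqrt Y\le\frac{5Y}y+\frac{\chi\varepsilon^2y}5.$$
Applying $I$ and using (11) and (15), we find
$$1.96\,\mathcal E\le(0.855+1.082)\,\mathcal E+O(\omega_0)=1.937\,\mathcal E+O(\omega_0).$$
Hence $\mathcal E\ll\omega_0$. By (8), this proves Proposition 6, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

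We need [EFG2, Proposition 2.1] with an explicit exponent. The proof follows the same plan.

**Lemma 8.** The probability that four uniform elements of $S_n$ have invariant sets of a common size in $(k,n/2]$ is $O(k^{-1/100})$.

*Proof.* By dyadic summation, it suffices to treat sizes $\ell\in(k,2k]$ with $\ell\le n/2$. Let $K(\pi)$ count the cycles of $\pi$ of length at most $k$. For fixed $x>0$ and $m\ge k$, Lemma 3 gives
$$\mathbb E_{S_m}x^K\ll_x k^{x-1}.$$
Let $K^*$ be the sum of $K$ over the four permutations. Markov's inequality with $x=1.075$ gives
$$\mathbb P(K^*>4.3\log k)\ll k^{0.3-4.3\log1.075}\le k^{-1/100}.$$
Also,
$$\mathbb E_{S_n}\big[2^{-K}\,\#\{\text{invariant }\ell\text{-sets}\}\big]=\mathbb E_{S_\ell}2^{-K}\cdot\mathbb E_{S_{n-\ell}}2^{-K}\ll k^{-1}.$$
So the probability that there is a common size $\ell$ and $K^*\le4.3\log k$ is
$$\ll k\cdot k^{-4}\cdot k^{4.3\log2}\le k^{-1/100}.\qquad∎$$

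The same bound holds in $A_n$, at the cost of a factor $16$. Letting $n\to\infty$ and using (Q4), it also holds for common subset sums exceeding $k$ of four copies of $\mathcal M$.

We handle signs by multiplying by a transposition, as in [EFG2]. The permutations $\pi$ and $\pi\cdot(1\,2)$ have opposite signs. They have the same cycles of length at most $k$ unless, in one of them, $1$ or $2$ lies in such a cycle. That has probability at most $4k/n$. So by (Q4), the counts of these cycles together with the sign are within total variation distance $O(k/n)$ of independent Poisson variables and an independent fair sign.

Take $k=\lfloor\sqrt n\rfloor$. Common invariant sizes up to $k$ depend only on cycles of length at most $k$. Larger common sizes are controlled by Lemma 8, applied to the first four permutations. With (1), we obtain
$$p_r(G_n)=p_r^\infty+O(r\,n^{-1/200})\qquad(r\ge4).\tag{16}$$

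By (Q3) and (16), both $1-p_r(G_n)$ and $1-p_r^\infty$ are $O(e^{-cr})$. Hence $m_j$ is finite, and
$$m_j-\mathbb E\,\tau_{G_n}^{\,j}=\sum_{r\ge0}\big((r+1)^j-r^j\big)\big(p_r(G_n)-p_r^\infty\big).$$
We split this sum into four ranges.

- The terms with $r\le2$ contribute $O_j(n^{-\delta_2})$, by Theorem 1.
- The term $r=3$ equals $(4^j-3^j)\,p_3(G_n)$.
- The terms with $4\le r\le(\log n)^2$ contribute $O_j(n^{-1/201})$, by (16).
- The remaining terms contribute $O_j(n^{-1})$, by the exponential bound.

This proves Theorem 2. ∎
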